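\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Log}{\operatorname{Log}}

\title{In how many ways can the Higgs be made invisible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider all the formulas that remove the Higgs from the free states by
combining the ordinary scattering operator $S$ with the projector on the Higgs
vacuum. Exactly one of them keeps spacelike separated experiments independent:
average $\log S$ over that vacuum and exponentiate.

The resulting operator is unitary, covariant and finite to all orders, and it
gives the Higgs a half advanced and half retarded propagator. The fakeon
prescription fails the same test of independence at third order. For an
unstable Higgs, in the weakly coupled Lee--Friedrichs model, we sum the series
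and prove that the ordinary resonance is recovered.
\end{abstract}

\section{Introduction}

The scalar resonance of the standard model was found in 2012 \cite{lhc}. It is
seen through its decay products, and whether its quanta must also be admitted
as free states has remained under discussion \cite{nature}. The same question
is central for the massive ghost of higher derivative gravity.

Bollini and Rocca \cite{br} proposed that the Higgs has no free states. They
observed that among the mixtures of causal and anticausal Green functions,
\begin{equation}
\alpha F+(1-\alpha)\bar F=W+(2\alpha-1)\,i\pi\,\delta(k^2+M^2),
\qquad W=\mathrm{PV}\frac{1}{k^2+M^2},
\label{mix}
\end{equation}
the absence of an on-shell term selects $\alpha=1/2$, which is the function
of Wheeler and Feynman \cite{wf}. They then prescribed $W$ for every internal
Higgs line. This last step fails: inside loops it produces nonlocal
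divergences and violates unitarity and stability (see ref.~\cite{quest}).

The established remedy is Anselmi's fakeon prescription, which is unitary and
has local counterterms \cite{fake,review}. It is defined diagram by diagram.
Its operator form \cite{minimal} contains an antihermitian term that unitarity
leaves arbitrary, and that is determined iteratively by a factorization rule
for diagrams.

Here we start from another requirement: two experiments that cannot be joined
by a light signal, or by a slower one, must not affect each other. We will see
that, among all power series in $S$ and the projector on the states without
Higgs quanta, this requirement admits one and only one solution. The solution
has a closed form valid to all orders. Unitarity and the value $\alpha=1/2$
are not assumed, and both follow. We will also see that the fakeon triangle
violates the requirement, so the two theories are different.

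The solution uses the logarithm of $S$. This operator goes back to Magnus
\cite{magnus}. Its connected diagrams, with their advanced and retarded lines,
have been much studied lately \cite{nop,magqft}. Those works rewrite the
ordinary theory. As far as we know, the use of $\log S$ to remove a particle,
and the uniqueness of this use, are new.

Finally, an invisible Higgs has to account for the observed peak. For fakeons
it has been argued that the peak region is beyond the reach of the resummed
series, or that it shows twin peaks \cite{peak}. Strumia has recently found
instead that a fake ghost gives a time-advanced Breit--Wigner peak
\cite{strumia}. In \S5 we prove, in a solvable model, a counterpart of his
conclusion for our operator and a particle of positive norm.

\section{The states of the reduced theory}

We first collect the known facts that will be needed. The metric is
$(-+++)$. The two-point function $D_\mu(x)$ of a free scalar of mass $\mu>0$
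is smooth off the light cone, and
\begin{equation}
D_\mu(x)=\frac{\mu K_1(\mu\sqrt{x^2})}{4\pi^2\sqrt{x^2}}\quad(x^2>0),
\qquad
D_\mu(t,\vec 0)=\frac{i\mu H^{(2)}_1(\mu t)}{8\pi t}\quad(t>0),
\label{wight}
\end{equation}
with $D_\mu(-x)=\overline{D_\mu(x)}$. The first expression is positive. The
second never vanishes, and it tends to zero as $t\to\infty$.

Let $\phi$ be the free Higgs field, of mass $M$, in its usual Fock space.
Take hermitian Wick polynomials $\cL_a$ in $\phi$ and the other free fields,
even in the Fermi fields. Switch them on with real test functions $g=(g_a)$ of
compact support. Renormalized perturbation theory gives a formal series
\begin{equation}
S(g)=1+\sum_{n\ge1}S_n(g),\qquad S_1(g)=i\sum_a\int d^4x\,g_a(x)\cL_a(x),
\end{equation}
with the following properties (see ref.~\cite{eg}).

a) The $S_n(g)$ act on a common invariant dense domain, and $S(g)$ is unitary
and Poincar\'e covariant.

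b) $S(g+f)=S(g)S(f)$ if the support of $g$ does not meet the causal past of
the support of $f$.

c) Each $S_n(g)$, and each product of them, is a finite sum of well defined
operators of the form
\begin{equation}
\int d^4x_1\cdots d^4x_m\;u(x_1,\dots,x_m)
:\!A_1(x_1)\cdots A_m(x_m)\!:\,g_{a_1}(x_1)\cdots g_{a_m}(x_m),
\label{wick}
\end{equation}
where $u$ is a numerical distribution and the $A_k$ are monomials in the free
fields and their derivatives.

Until \S5, all identities are identities of formal series in $g$.

Let $\cK$ be the subspace without Higgs quanta, $P$ the projector on it, and
$Q=1-P$. We write
\begin{equation}
E(X)=PXP\big|_{\cK}
\end{equation}
for the average over the Higgs vacuum. On the expansion (\ref{wick}), $E$
deletes the terms that contain $\phi$ and leaves the others unchanged. The
states of the reduced theory are those of $\cK$. We do not need the vacuum of
ref.~\cite{br}, in which $\langle a^+a\rangle=-1/2$ implies negative norms.

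A scattering operator on $\cK$ must now be chosen. Put $V=S-1$. We call a
\emph{reduction} any formula
\begin{equation}
R=1+\sum_{r\ge1}\;\sum_{n_1,\dots,n_r\ge1}
\gamma_{n_1\dots n_r}\,E(V^{n_1})\cdots E(V^{n_r}),\qquad\gamma_1=1,
\label{red}
\end{equation}
whose complex coefficients do not depend on the interaction or on the other
fields. The condition $\gamma_1=1$ preserves the first order. Since $Q=1-P$,
the form (\ref{red}) covers every power series in $V$, $P$ and $Q$ compressed
to $\cK$. Two familiar cases are the following.

I) $R=E(S)$. These are the Feynman diagrams without external Higgs legs.
Probability is lost when a Higgs can be produced.

II) $R=1+E\big((1+\frac12VQ)^{-1}V\big)$. This is the projection of the
$K$-matrix, which is the solution of ref.~\cite{minimal} without its
antihermitian correction. It is unitary.

Infinitely many other reductions are unitary. The condition we impose is
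\emph{spacelike independence}:
\begin{equation}
R(g+f)=R(g)R(f)\quad
\text{if the supports of $g$ and $f$ are spacelike separated.}
\label{ind}
\end{equation}
By b), $S$ itself satisfies it. For $R$ it is a real restriction, because the
Higgs vacuum is correlated at spacelike distances.

\section{Scattering operator for a virtual Higgs}

We define
\begin{equation}
S_W=\exp E(L),\qquad L=\log S=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,V^n .
\label{sw}
\end{equation}
This is a reduction. Each order of $S_W$ is a finite sum of products of
operators (\ref{wick}). So the local counterterms that make $S$ finite also
make $S_W$ finite.

From $S^\dagger=S^{-1}$ we have $L^\dagger=-L$. As $E$ preserves adjoints,
$E(L)$ is antihermitian and $S_W$ is unitary. Poincar\'e transformations
commute with $P$, so $S_W$ is covariant. Likewise, any charge that commutes
with $P$ and $S$ commutes with $S_W$.

Now let $g$ and $f$ have spacelike separated supports. Property b) holds in
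both orders, so $S(g)$ and $S(f)$ commute and their product is $S(g+f)$. The
logarithms therefore add, and since $E$ is linear,
\begin{equation}
E\big(L(g+f)\big)=E\big(L(g)\big)+E\big(L(f)\big).
\label{add}
\end{equation}
The two terms on the right are sums of operators (\ref{wick}) located in the
two supports. They commute by Wick's theorem, because the free commutator (or
anticommutator) functions vanish between those supports. Exponentiation of
(\ref{add}) gives (\ref{ind}).

\emph{Thus, to all orders, $S_W$ is finite with the usual counterterms,
unitary on $\cK$, Poincar\'e covariant and spacelike independent.}

To compare $S_W$ with the usual amplitudes, insert $1=P+Q$ between the factors
$V$ in (\ref{sw}). The terms without $Q$ add up to $\exp\log E(S)=E(S)$. Every
term of $S_W-E(S)$ therefore has an intermediate state with an on-shell Higgs
of positive energy. The first one is
\begin{equation}
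S_W=E(S)-\tfrac12E(S_1QS_1)+O(g^3).
\label{second}
\end{equation}

In massive theories with stable particles, with the correct mass and wave
function renormalization, $S(g)$ has a unitary limit as $g$ tends to a
constant \cite{eg2}. Definition (\ref{sw}) applies to such a limit on any
invariant domain that is stable under $P$. The states of total invariant mass
below $M$ lie in $\cK$, and $S$ preserves them by conservation of
four-momentum. On these states every $Q$ gives zero, so that $S_W=S$.

The propagator is read from a classical source $J\phi$. The commutator of two
fields is a number, so the logarithm stops at second order:
\begin{equation}
L=i\phi(J)+\tfrac i2\,JWJ,\qquad
W(x)=\tfrac i2\sgn(x^0)\,[D_M(x)-D_M(-x)].
\label{source}
\end{equation}
Here $JWJ=\int d^4x\,d^4y\,J(x)W(x-y)J(y)$, and the Fourier transform of
$W(x)$ is the principal value in (\ref{mix}). Hence
\begin{equation}
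S_W(J)=\exp\big(\tfrac i2\,JWJ\big).
\label{wheeler}
\end{equation}

In fact the whole family (\ref{mix}) can be extended to all orders. Consider
the reductions
\begin{equation}
R_\tau=\big[E(S^\tau)\big]^{1/\tau},\qquad\tau=2\alpha-1 .
\end{equation}
We have $E(e^{i\tau\phi(J)})=\exp(-\frac12\tau^2JD_MJ)$, and the even part of
$D_M$ has Fourier transform $\pi\delta(k^2+M^2)$. So $R_\tau(J)$ has the form
(\ref{wheeler}) with $W+i\tau\pi\delta$ in place of $W$. Case I is $\tau=1$,
and $S_W$ is the limit $\tau\to0$.

The bubble with a Higgs line is the same for $S_W$ as for a fakeon, since
(\ref{second}) just removes its cut. The triangles differ. Take
$\cL=\frac12\!:\!\phi^2\!:$ and put
\[
C_{abc}=\langle\cL(x_a)\cL(x_b)\cL(x_c)\rangle
=D_M(x_a-x_b)\,D_M(x_b-x_c)\,D_M(x_a-x_c).
\]
Write $\theta_{ab}=\theta(x_a^0-x_b^0)$ and $s_{ab}=2\theta_{ab}-1$. At
distinct points, Feynman's triangle is $\sum\theta_{ab}\theta_{bc}C_{abc}$,
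summed over the six orderings of $1,2,3$. In momentum space each step function
yields one energy denominator.

The fakeon triangle is the sum of the same six terms, with both denominators
replaced by principal values. (It is the expression
$\mathcal P^{12}\mathcal P^{13}+\text{cycl}+(e\to-e)$ of ref.~\cite{review};
see eq.~(3.8) there and the tables that follow it.) In position space this
replaces $\theta_{ab}$ by $s_{ab}/2$:
\begin{equation}
T_{\rm fake}=\sum\tfrac14\,s_{ab}s_{bc}\,C_{abc}.
\end{equation}
On the other hand, the third order of $L$ is
$S_3-\frac12(S_1S_2+S_2S_1)+\frac13S_1^3$. Our triangle is therefore
\begin{equation}
T_W=\sum\big(\theta_{ab}\theta_{bc}-\tfrac12\theta_{ab}-\tfrac12\theta_{bc}
+\tfrac13\big)C_{abc}
=\sum\big(\tfrac14\,s_{ab}s_{bc}+\tfrac1{12}\big)C_{abc}.
\label{tri}
\end{equation}

Let the three points be mutually spacelike, with distinct times. All the
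$C_{abc}$ equal one positive number $C$. The product $s_{ab}s_{bc}$ is $+1$
for two orderings and $-1$ for the other four. Then
\begin{equation}
T_{\rm fake}=-\tfrac12\,C,\qquad T_W=0 .
\end{equation}
For three nonzero couplings $g_k\ge0$ with mutually spacelike supports, the
part of the fakeon vacuum amplitude that is linear in each of them is thus
$\frac i2\int g_1g_2g_3\,C\ne0$. Under (\ref{ind}) it would be the product of
three first order terms, all of which vanish. Local counterterms do not
contribute at separated points.

\emph{The fakeon prescription is therefore not spacelike independent.} The
effect decreases exponentially with distance, and the term $1/12$ in
(\ref{tri}) cancels it exactly.

\section{Uniqueness of the reduction}

No reduction other than $S_W$ satisfies (\ref{ind}). To prove this it is
enough to use scalar fields and vertices of degree at most four.

Substitute $V=e^L-1$ in (\ref{red}) and take the logarithm. In terms of the
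noncommuting quantities $m_n=E(L^n)$ we get
\begin{equation}
\log R=m_1+\sum_{w\ge2}F_w,\qquad
F_w=\sum_{r\ge1}\;\sum_{n_1+\dots+n_r=w}c_{n}\,m_{n_1}\cdots m_{n_r},
\end{equation}
where $n=(n_1,\dots,n_r)$ is a sequence of positive integers and the $c_n$
depend only on the $\gamma$'s. We must show that all the $c_n$ vanish.

Suppose they do not, and let $w$ be the least weight that has a nonzero
coefficient. Write $F_w[X]$ for $F_w$ evaluated at $m_n=E(X^n)$. Then
\[
R(g)=S_W(g)+F_w[S_1(g)]+O(g^{w+1}).
\]
Both $R$ and $S_W$ obey (\ref{ind}). At order $w$ this gives, for spacelike
separated supports,
\begin{equation}
F_w[S_1(g)+S_1(f)]=F_w[S_1(g)]+F_w[S_1(f)].
\label{prim}
\end{equation}

\medskip
i) We first choose an interaction that records the order of the factors. Put
$p=w-1$. Take points $x_k=(t_k,\vec0)$ with $t_1>\dots>t_p$, and a point $y$
spacelike to all of them. Introduce real scalar fields
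$\chi_1,\dots,\chi_{p-1}$ with arbitrary masses $\mu_k>0$, and set
$\chi_0=\chi_p=1$. Let $g_k$, supported near $x_k$, switch on the vertex
\begin{equation}
\cL_k=\chi_{k-1}\chi_k\,\xi_k,\qquad \xi_k={:\!\phi^{d_k}\!:}\,,
\qquad k=1,\dots,p.
\end{equation}
The degrees $d_k\in\{0,1,2\}$ will be fixed below. Let $f$, supported near
$y$, switch on the vertex $\eta=\phi$.

Extract from (\ref{prim}) the part that is linear in each of
$g_1,\dots,g_p,f$, and take its vacuum expectation value. The right side
contributes nothing. No two points are coincident or lightlike separated, so
all contractions are smooth and we can concentrate the test functions at the
points. We obtain a vanishing sum over $n$ and over the orderings of the $w$
vertices. In each term the ordered product is divided into blocks of lengths
$n_1,\dots,n_r$. The Higgs field is averaged within each block, and the fields
$\chi$ are averaged over the whole product.

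The latter average is
\begin{equation}
\prod_{k=1}^{p-1}D_{\mu_k}\big(\pm(x_k-x_{k+1})\big),
\label{chain}
\end{equation}
with the upper sign when $\cL_k$ stands to the left of $\cL_{k+1}$. By
(\ref{wight}) the two signs give the two Hankel functions, which are linearly
independent as functions of $\mu_k$. The $2^{p-1}$ products (\ref{chain}) are
then independent functions of the masses, and the coefficient of each must
vanish. We keep the product with all signs positive. It comes from the
orderings in which $\cL_1,\dots,\cL_p$ appear in their natural order, with
$\eta$ anywhere.

If $\eta$ lies in block $j$, it can occupy $n_j$ places there. All give the
same value, since $\eta$ commutes with every $\xi_k$. The value is zero for
$n_j=1$, because $\langle\eta\rangle=0$. Consequently
\begin{equation}
\sum_n\;\sum_{j:\,n_j\ge2}n_j\,c_n\,
\langle\eta\,\xi(I_j)\rangle\prod_{i\ne j}\langle\xi(I_i)\rangle=0 .
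\label{master}
\end{equation}
Here $I_1,\dots,I_r$ are the consecutive intervals of $\{1,\dots,p\}$ with
lengths $n_i-\delta_{ij}$, and $\xi(I)$ is the ordered product of the
$\xi_k(x_k)$ with $k\in I$. The pairs $(n,j)$ correspond one to one to the
divisions of $\{1,\dots,p\}$ into nonempty intervals, one of which is marked.

\medskip
ii) We next isolate one coefficient. Suppose that $c_n\ne0$ for some
$n\ne(1,\dots,1)$ of weight $w$. Choose such an $n$ with the least number $r$
of parts, and choose $j$ with $n_j\ge2$. Let $I_i=[a_i,b_i]$ be the
corresponding intervals.

Draw a graph $G$ with one line from $a_i$ to $b_i$ whenever $a_i<b_i$, and one
more line from $y$ to $a_j$. Let $d_k$ be the number of lines of $G$ that end
at $k$. Clearly $d_k\le2$.

With these degrees, expand every term of (\ref{master}) by Wick's theorem.
Each contraction pattern contains exactly one factor $D_M(y-x_k)$. These $p$
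functions of $y$ are linearly independent on the region spacelike to all the
$x_k$. Indeed, for any real $\beta$ the point
$y=s(\sinh\beta,\cosh\beta,0,0)$ lies in that region when $s$ is large, and
the asymptotic form of $K_1$ gives
\begin{equation}
\lim_{s\to\infty}\frac{D_M(y-x_k)}{D_M(y)}=e^{-Mt_k\sinh\beta}.
\end{equation}
These exponentials are independent because the $t_k$ are distinct.

The coefficient of $D_M(y-x_{a_j})$ in (\ref{master}) thus vanishes by itself,
for all $t_1>\dots>t_p$. In this coefficient there remains one leg at each
end of each interval with $a_i<b_i$, and no other leg. Now move the groups of
points $I_1,\dots,I_r$ apart in time, keeping their order and the time
differences within each group. Every contraction between different groups
tends to zero. Only the graph $G$ survives, and by (\ref{wight}) its value is
a nonzero constant. Therefore
\begin{equation}
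{\sum}'\,n'_{j'}\,c_{n'}=0,
\label{coarse}
\end{equation}
where the sum runs over the pairs $(n',j')$ whose term in (\ref{master})
contains $G$.

A term contains $G$ precisely when no line of $G$ joins two different blocks.
Its division must then arise from $I_1,\dots,I_r$ by merging neighbouring
intervals, and its marked interval must contain $I_j$. If any merging takes
place, $n'$ has fewer than $r$ parts and $n'_{j'}\ge2$. Then $c_{n'}=0$ by the
choice of $r$. So (\ref{coarse}) reduces to $n_jc_n=0$, a contradiction.

\medskip
iii) The only possibility left is $F_w=c\,m_1^w$. Let $g$ and $f$ both switch
on the constant vertex $\cL=1$. Equation (\ref{prim}) becomes
$c\,[(A+A')^w-A^w-A'^w]=0$, with arbitrary real $A=\int g$ and $A'=\int f$.
Hence $c=0$, against the choice of $w$.

\medskip
\emph{That is: a reduction is spacelike independent if and only if it is
$S_W=\exp E(\log S)$. In particular, spacelike independence alone forces
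unitarity and the half advanced, half retarded propagator.}

This also shows that full causality cannot be kept. A reduction obeying b)
would obey (\ref{ind}), so it would be $S_W$. But (\ref{wheeler}) gives
$S_W(J_1+J_2)=e^{iJ_1WJ_2}S_W(J_1)S_W(J_2)$, and $W$ is not identically zero
inside the light cone. \emph{No reduction satisfies the causality condition
b).}

\section{The resonance of an unstable Higgs}

Near the peak of an unstable particle no finite order is reliable. The series
has to be summed before the switching is removed. We do this in the
Lee--Friedrichs model \cite{lf}, with any finite number of decay channels.

Energies are measured from $M$. There is one Higgs state $|\phi\rangle$, with
$H_0|\phi\rangle=0$. The decay products form the space
$\cK=\bigoplus_cL^2((\omega_c,\infty))$, where $H_0$ is multiplication by
$\omega$. The interaction is
\begin{equation}
\lambda g(t)\big(|\phi\rangle\langle v|+|v\rangle\langle\phi|\big)
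-\lambda^2g(t)^2\sigma(0)\,|\phi\rangle\langle\phi| ,
\label{lee}
\end{equation}
where $v\in\cK$ and each $v_c$ is smooth above its threshold. We use the
notation
\begin{equation}
\rho=\sum_c|v_c|^2,\qquad
\sigma(\omega)=\mathrm{PV}\!\int\frac{\rho(\omega')\,d\omega'}{\omega-\omega'},
\qquad\kappa(\omega)=\sigma(\omega)-\sigma(0).
\end{equation}
The last term of (\ref{lee}) is the on-shell mass counterterm. We assume that
$\hat\rho(t)=\int\rho(\omega)e^{-i\omega t}d\omega$ is integrable, and that
for some constant $B$
\begin{equation}
|\kappa(\omega)|\le B|\omega|,\qquad\lambda^2B<\sqrt2-1 .
\label{weak}
\end{equation}
At weak coupling these conditions hold, for example, when $\rho$ has square
root thresholds away from $\omega=0$ and smooth, rapidly decreasing form
factors.

Let $g=1$ for $|t|\le T$, falling linearly to zero at $|t|=2T$. Let $U(t,t')$
be the evolution in the interaction picture, and $S_T=U(\infty,-\infty)$.

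For $g\equiv1$ the Hamiltonian $H$ is a finite rank perturbation of $H_0$. By
the Kato--Rosenblum theorem \cite{rs}, the strong limits
$\Omega_\pm=\lim_{t\to\pm\infty}e^{iHt}e^{-iH_0t}$ exist on $\cK$, and
$S_\infty=\Omega_+^\dagger\Omega_-$ is unitary on $\cK$. It acts as
multiplication by the usual resonance matrix \cite{lf}
\begin{equation}
\delta_{cc'}-\frac{2\pi i\lambda^2\,v_c(\omega)\overline{v_{c'}(\omega)}}
{\Lambda(\omega)},\qquad
\Lambda(\omega)=\omega-\lambda^2\kappa(\omega)+i\pi\lambda^2\rho(\omega).
\label{bw}
\end{equation}
The only eigenvalue of this matrix that can differ from $1$ is
$\bar\Lambda/\Lambda$. By (\ref{weak}) it can equal $-1$ only at $\omega=0$.
So $-1$ is not an eigenvalue of $S_\infty$.

\medskip
i) We first sum the series for $\log S_T$. The obstacle would be a point of
the spectrum of $S_T$ reaching $-1$ as $\lambda$ grows. We show that this does
not happen, however large $T$ is.

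The operator $S_T-1$ is the integral, over a finite time, of a norm continuous
family of finite rank operators. It is therefore compact, and $-1$ can belong
to the spectrum of $S_T$ only as an eigenvalue. An eigenvector would give a
solution $z(t)|\phi\rangle+u(t)$, with $u(t)\in\cK$, of
\begin{equation}
i\dot z=\lambda g\,\langle v_t|u\rangle-\lambda^2g^2\sigma(0)z,\qquad
i\dot u=\lambda gz\,v_t,\qquad v_t=e^{iH_0t}v,
\label{eom}
\end{equation}
whose final value is minus its initial value. This boundary condition implies
\begin{equation}
z(t)=\tfrac12\int\sgn(t-t')\,\dot z(t')\,dt',\qquad
u(t)=\tfrac12\int\sgn(t-t')\,\dot u(t')\,dt'.
\label{anti}
\end{equation}
Now $\langle v_t|v_{t'}\rangle=\hat\rho(t-t')$, and
$-\frac i2\int\sgn(t)\hat\rho(t)e^{i\omega t}dt=\sigma(\omega)$. Eliminating
$u$ from (\ref{eom}), we find
\begin{equation}
i\dot z=\lambda^2g\;\kappa(i\partial_t)(gz).
\label{closed}
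\end{equation}
Since $\dot z$ is supported in $[-2T,2T]$, the first of eqs.~(\ref{anti}) and
the Schwarz inequality give $\|z\|_\infty\le\sqrt T\,\|\dot z\|_2$. Also
$0\le g\le1$ and $\|\dot g\|_2=\sqrt{2/T}$. Plancherel's theorem applied to
(\ref{closed}) then yields
\begin{equation}
\|\dot z\|_2\le\lambda^2B\big(\|\dot z\|_2+\|\dot g\|_2\|z\|_\infty\big)
\le\lambda^2B\,(1+\sqrt2)\,\|\dot z\|_2 .
\end{equation}
The duration $T$ has cancelled, and by (\ref{weak}) the last coefficient is
less than one. So $\dot z=0$. Equations (\ref{anti}) and (\ref{eom}) now give
$z=0$ and $u=0$, and there is no such eigenvector.

The Dyson series makes $S_T$ an entire function of $\lambda$. On the real
interval (\ref{weak}) its spectrum avoids the cut of the principal logarithm.
By the holomorphic functional calculus, $\Log S_T$ is analytic in a complex
neighbourhood of that interval. Near $\lambda=0$ it is given by the
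logarithmic series. Hence
\begin{equation}
S_{W,T}=\exp E(\Log S_T)
\end{equation}
is the sum of the series (\ref{sw}), continued analytically in $\lambda$. No
choice of branch is left open.

\medskip
ii) We now let $T\to\infty$ at fixed $\lambda$. Take $\psi,\psi'\in\cK$ smooth
and compactly supported above the thresholds. Then
$\langle v_t|\psi\rangle$ decreases rapidly in $t$, and
\[
\|(U(-T,-\infty)-1)\psi\|\le
|\lambda|\int_{-\infty}^{-T}|\langle v_t|\psi\rangle|\,dt\longrightarrow0 .
\]
In the same way $U(\infty,T)^\dagger\psi'\to\psi'$. For the central interval,
\[
\langle\psi'|U(T,-T)\psi\rangle=
\langle e^{iHT}e^{-iH_0T}\psi'\,|\,e^{-iHT}e^{iH_0T}\psi\rangle
\longrightarrow\langle\psi'|S_\infty\psi\rangle .
\]
By density, $E(S_T)\to S_\infty$ weakly. Since $S_\infty$ is unitary on $\cK$,
we have for every $\psi\in\cK$
\begin{equation}
\|S_T\psi-S_\infty\psi\|^2=2\|\psi\|^2
-2\operatorname{Re}\langle S_\infty\psi|S_T\psi\rangle\longrightarrow0,
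\end{equation}
and likewise for the adjoints. Iteration gives $S_T^n\psi\to S_\infty^n\psi$
for every integer $n$. By the Weierstrass theorem,
$h(S_T)\psi\to h(S_\infty)\psi$ for every continuous function $h$ on the unit
circle.

Choose a continuous $q$ with $0\le q\le1$, equal to one near $-1$ and
supported in a short arc. The function $(1-q)\Log$ is continuous, and
$|q\Log|\le\pi q$. Therefore
\begin{equation}
\limsup_{T\to\infty}\|(\Log S_T)\psi-(\Log S_\infty)\psi\|
\le2\pi\|q(S_\infty)\psi\| .
\end{equation}
The right side tends to zero as the arc shrinks, because $-1$ is not an
eigenvalue of $S_\infty$. So $E(\Log S_T)\to\Log S_\infty$ strongly. These
operators have norm at most $\pi$, and their exponentials converge too.

\medskip
\emph{In other words, under (\ref{weak}) the summed operator $S_{W,T}$ is
unitary on the states without a Higgs for every $T$, and}
\begin{equation}
\lim_{T\to\infty}S_{W,T}\,\psi=S_\infty\psi
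\qquad\text{for all }\psi\in\cK .
\end{equation}
\emph{The resonance (\ref{bw}) is recovered in every channel, with its usual
height, width and phase.}

\section{Discussion}

The uniqueness noticed in ref.~\cite{br} concerned one parameter in a free
Green function. We have extended it to the infinitely many coefficients of an
interacting scattering operator. The operator so selected has the unitarity
and the local counterterms that the literal use of $W$ lacks. It also has the
spacelike independence that the fakeon lacks. The arguments of \S3 do not use
positivity of the norm in the removed sector, so the construction applies to a
ghost of real mass as well.

There is a price. Advanced effects remain inside the light cone, and \S4 shows
that no reduction is fully causal. Moreover, diagrams with several Higgs lines
are not mere products of principal values. The term $1/12$ in (\ref{tri}),
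which puts two intermediate states on shell, is the first example.

Our uniqueness statement refers to the class (\ref{red}). It does not cover
rules that treat each diagram separately, and for this reason the fakeon was
tested directly. The field theory results hold order by order, with the
interaction switched off outside a bounded region. We have not removed the
switching in the full standard model, which has massless gauge fields and
unstable particles. The result of \S5 is proved for the Lee--Friedrichs model.
Since the ordinary $S$-matrix is expected to be unitary among the stable
particles alone \cite{veltman}, that result suggests that the observed line
shape cannot decide whether the Higgs has free states.

For a calculation, one renormalizes $S$ in the ordinary way and forms its
logarithm, for which diagrammatic rules are available \cite{magqft}. One then
discards the terms with external Higgs legs and exponentiates what remains.

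\begin{thebibliography}{99}

\bibitem{lhc} ATLAS Collaboration, Phys. Lett. B {\bf 716} (2012) 1;
CMS Collaboration, Phys. Lett. B {\bf 716} (2012) 30.

\bibitem{nature} D. Anselmi, \emph{On the nature of the Higgs boson},
arXiv:1811.02600.

\bibitem{br} C. G. Bollini and M. C. Rocca, \emph{Is the Higgs a visible
particle?}, arXiv preprint (July 1996).

\bibitem{wf} J. A. Wheeler and R. P. Feynman, Rev. Mod. Phys. {\bf 17} (1945)
157.

\bibitem{quest} D. Anselmi, \emph{The quest for purely virtual quanta: fakeons
versus Feynman-Wheeler particles}, arXiv:2001.01942.

\bibitem{fake} D. Anselmi, \emph{Fakeons and Lee-Wick models},
arXiv:1801.00915; \emph{Diagrammar of physical and fake particles and spectral
optical theorem}, arXiv:2109.06889.

\bibitem{review} D. Anselmi, \emph{Purely virtual particles in quantum
gravity, inflationary cosmology and collider physics}, arXiv:2203.02516.

\bibitem{minimal} D. Anselmi, \emph{A new quantization principle from a
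minimally non time-ordered product}, arXiv:2210.14240.

\bibitem{magnus} W. Magnus, Comm. Pure Appl. Math. {\bf 7} (1954) 649.

\bibitem{nop} P. H. Damgaard, L. Plant\'e and P. Vanhove, \emph{On an
exponential representation of the gravitational S-matrix}, arXiv:2107.12891;
J.-H. Kim, J.-W. Kim, S. Kim and S. Lee, \emph{Classical eikonal from Magnus
expansion}, arXiv:2410.22988.

\bibitem{magqft} A. Brandhuber, G. R. Brown, P. Pichini, G. Travaglini and
P. Vives Matasan, \emph{The Magnus expansion in relativistic quantum field
theory}, arXiv:2512.05017; L. Guo, J.-H. Kim, J.-W. Kim, S. Kim, S. Lee and
J.-R. Li, \emph{The diagrammar of quantum Magnusian}, arXiv:2605.25473;
L. Guo and S. Kim, \emph{Magnus weights from observable causality},
arXiv:2612.49888.

\bibitem{peak} D. Anselmi, \emph{Dressed propagators, fakeon self-energy and
peak uncertainty}, arXiv:2201.00832; \emph{Propagators and widths of physical
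and purely virtual particles in a finite interval of time}, arXiv:2304.07643.

\bibitem{strumia} A. Strumia, \emph{Quantum gravity despite ghosts?},
arXiv:2612.45415.

\bibitem{eg} H. Epstein and V. Glaser, \emph{The role of locality in
perturbation theory}, Ann. Inst. H. Poincar\'e A {\bf 19} (1973) 211.

\bibitem{eg2} H. Epstein and V. Glaser, \emph{Adiabatic limit in perturbation
theory}, in \emph{Renormalization Theory} (Erice 1975), Reidel (1976), p.~193.

\bibitem{lf} K. O. Friedrichs, Comm. Pure Appl. Math. {\bf 1} (1948) 361;
T. D. Lee, Phys. Rev. {\bf 95} (1954) 1329.

\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics III: Scattering Theory}, Academic Press (1979), \S XI.3.

\bibitem{veltman} M. Veltman, Physica {\bf 29} (1963) 186.

\end{thebibliography}

\end{document}
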